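\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ricci curvature positive in the mean]{An elementary proof of the Bonnet--Myers theorem and of spectral gap bounds for Ricci curvature positive in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnefont and Ouhabaz obtained spectral gap estimates and a Bonnet--Myers type theorem for complete manifolds whose Ricci curvature is positive in the mean on balls of a fixed radius. We give short proofs of these results from four textbook facts. For compactness we use no spectral theory: it suffices to integrate the second variation inequality in polar coordinates. This argument does not need their quadratic decay assumption, and it gives a diameter estimate when the negative part of the curvature is small. The spectral bounds are obtained with a better constant, also on weighted manifolds.
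\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}\label{sec1}

The subject of this paper is a theorem of Bonnefont and Ouhabaz \cite{BO}, in which the pointwise hypothesis of the Bonnet--Myers theorem is replaced by a condition on averages over balls. We prove this theorem, and the spectral estimates that accompany it, by elementary means.

Throughout, $\M$ is a complete connected Riemannian manifold without boundary, of dimension $n\ge2$. We write $B(x,r)$ for open balls, $|E|$ for the volume of $E$, $\fint_E$ for the average over $E$ and $\Delta\ge0$ for the Laplace--Beltrami operator. Some statements involve the following two properties.

\medskip
$(A1)$ \emph{Covering.} For each $R>0$, countably many balls of radius $R$ cover $\M$ with multiplicity at most $N_R<\infty$.

\medskip
$(A2)$ \emph{Local Poincar\'e inequality.} For each $R>0$ there is $\kappa=\kappa_R>0$ such that all balls $B$ of radius $R$ satisfy
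\begin{equation}\label{poincare}
\kappa\Big[\fint_B u^2-\Big(\fint_B u\Big)^2\Big]\le\fint_B|\nabla u|^2,\qquad u\in H^1(B).
\end{equation}

Let $\rho=\rho^+-\rho^-$ be the lowest eigenvalue of the Ricci tensor. It is a continuous function. The \emph{mean condition} asks that, for some $R>0$ and $w>0$,
\begin{equation}\label{mean}
\delta(R,w):=\inf_{x\in\M}\fint_{B(x,R)}\min(\rho^+,w)>0.
\end{equation}
The \emph{form bound} asks that, for some $\alpha\in[0,1)$,
\begin{equation}\label{form}
\int_\M\rho^-u^2\le\alpha\int_\M\big(|\nabla u|^2+\rho^+u^2\big),\qquad u\in H^1(\M).
\end{equation}

Put $\mathcal H=H^1(\M)$ if $|\M|=\infty$, and $\mathcal H=\{f\in H^1(\M):\int_\M f=0\}$ otherwise. Set
\[
\lambda(\M):=\inf\big\{\|\nabla f\|_2^2:\ f\in\mathcal H,\ \|f\|_2=1\big\},
\]
and let $s(\cdot)$ denote the bottom of the spectrum of an operator. In infinite volume, $\lambda(\M)=s(\Delta)$. In finite volume, the constants show that $s(\Delta)=0$, and $\lambda(\M)$ is the spectral gap $\lambda_1(\Delta)$.

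\begin{prop}\label{prop1}
Assume the form bound \eqref{form}.
\begin{itemize}
\item[(i)] One has $\lambda(\M)\ge s(\Delta+\rho)$, with equality if $\rho\ge0$ and $|\M|=\infty$.
\item[(ii)] If $(A1)$ and $(A2)$ hold, then for all $R,w>0$,
\[
\lambda(\M)\ge\frac{1-\alpha}{N_R}\,\frac{\kappa_R}{\kappa_R+w}\,\delta(R,w).
\]
\end{itemize}
\end{prop}

For $w=\|\rho^+\|_\infty$ this is \cite[Proposition 1.1]{BO}, except that the denominator there is $\kappa_R+2w$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{BO}}]\label{thmA}
Assume $(A1)$, $(A2)$, the mean condition \eqref{mean} and the form bound \eqref{form}. If $\limsup_{r\to\infty}r^{-1}\log|B(o,r)|=0$ for some $o\in\M$, then $|\M|<\infty$. If moreover, for some $x_0\in\M$,
\begin{equation}\label{quad}
\rho(x)\ge-\frac{n}{n-1}\,d(x,x_0)^{-2}\qquad\text{whenever $d(x,x_0)$ is large,}
\end{equation}
then $\M$ is compact.
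\end{thm}

We obtain its last assertion from a more general statement.

\begin{thm}\label{thmB}
Assume the mean condition \eqref{mean}. If for every $\varepsilon>0$ one has $\rho^-<\varepsilon$ outside a compact set, then $\M$ is compact.
\end{thm}

Under these hypotheses, \cite[Theorem 1.3]{BO} concludes that the volume is finite, and that $\M$ is compact if \eqref{quad} also holds. Theorem \ref{thmB} is in turn immediate from a quantitative result about a single ball.

\begin{thm}\label{thmC}
Let $R,w,\delta>0$ and $L\ge\max\{2R,\,C_n\sqrt w/\delta\}$, where $C_n=10^{5n}$. Let $q\in\M$, and suppose that
\[
\rho\ge-L^{-2}\ \text{ on }B(q,5L),\qquad
\fint_{B(x,R)}\min(\rho^+,w)\ge\delta\ \text{ for all }x\in B(q,L).
\]
Then $\M=B(q,2L)$.
\end{thm}

The idea is as follows. By the second variation formula, the integral of $\min(\rho^+,w)$ along a minimizing geodesic of length at most $3L$ is $O(\sqrt w)$. Sweeping out $B(q,L)$ by such geodesics, issued from a point at distance $2L$ from $q$, we find that the average of this function on $B(q,L)$ is $O(\sqrt w/L)$. For large $L$ this contradicts the mean condition.

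Let us compare this with earlier work. In \cite{BO}, the Riesz transform is used to intertwine $\Delta$ with the Hodge Laplacian on exact forms, and domination of semigroups leads to $\Delta+\rho$. Finite volume then comes from a theorem of Brooks \cite{Br}, and compactness from a volume estimate of Cheeger, Gromov and Taylor \cite{CGT}. For \cite[Theorem 1.3]{BO} one needs, in addition, Buser's Poincar\'e inequality and the stability of the essential spectrum under compact perturbations. None of these tools is used below.

Integral versions of the Bonnet--Myers theorem are due, among others, to Petersen and Sprouse \cite{PS}, Sprouse \cite{Sp} and Aubry \cite{Au}. They require $(\rho-k)^-$ to be small in an integral sense for some $k>0$. The closest in method is \cite{Sp}, where the second variation inequality is averaged by means of the segment inequality of Cheeger and Colding \cite{CC}. Our sweeping argument is a variant of this idea, with one endpoint fixed and with the curvature truncated. The closest result is that of Cucinotta and Mondino \cite[Theorem 1.1]{CM}: under almost non-negative Ricci curvature, the truncation of $\rho$ has small average on balls which almost split off a line. Theorem \ref{thmB} can be deduced from their result and the almost splitting theorem of \cite{CC}, applied far out along a ray. Our contribution is therefore the direct proof, with its explicit bound, rather than the qualitative statement.

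The spectral estimates come from known devices, which we prove in the form needed. Lemma \ref{dual} is H\"ormander's $L^2$ duality argument \cite{Ho}, familiar as the integrated Bakry--\'Emery criterion \cite[Section 4.8]{BGL}, combined with Kato's inequality. It includes the usual proof of Yau's $L^2$ Liouville theorem \cite{Ya}. Carron and Rose \cite[Section 2.4]{CR} reach the same gap through the spectrum on $1$-forms. Lemma \ref{local} is an instance of Thirring's inequality \cite{Th} (see also \cite{SV}), and replaces the Fefferman--Phong argument of \cite{BO}. The role of averages on balls for Schr\"odinger operators on manifolds was established by Ouhabaz \cite{Ou}. Exponential test functions are classical, see \cite{Br}.

\section{Setting and four classical tools}\label{sec2}

Functions are real valued, and $\Lip_c(\M)$ is the space of Lipschitz functions with compact support. We rely on the following facts. See \cite{BGL} for the first and \cite{Ch} for the last two.

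\medskip
\noindent\underline{\emph{Bochner's formula}}. For $u\in C_c^\infty(\M)$,
\begin{equation}\label{bochner}
\int_\M(\Delta u)^2=\int_\M\big(|\Hess u|^2+\Ric(\nabla u,\nabla u)\big).
\end{equation}
Note also that $|\nabla u|\in\Lip_c(\M)$ and that $\big|\nabla|\nabla u|\big|\le|\Hess u|$ a.e., by the Cauchy--Schwarz inequality.

\medskip
\noindent\underline{\emph{Weyl's lemma}}. A distribution $h$ with $\Delta h=0$ is a smooth function.

\medskip
\noindent\underline{\emph{The second variation inequality}}. If $\gamma:[0,\ell]\to\M$ is a minimizing geodesic of unit speed and $\varphi$ is continuous, piecewise smooth and zero at $0$ and $\ell$, then
\begin{equation}\label{index}
\int_0^\ell\Ric(\gamma',\gamma')\,\varphi^2\,dt\le(n-1)\int_0^\ell(\varphi')^2\,dt.
\end{equation}

\medskip
\noindent\underline{\emph{Bishop's inequality}}. In polar coordinates about a point $x$, write the volume measure as $J(t,\theta)\,dt\,d\theta$. Here $\theta$ runs over the unit sphere $S_x$ of $T_x\M$, and $J(t,\theta)=0$ from the cut distance $c(\theta)$ onwards. If $\rho\ge-(n-1)L^{-2}$ on $B(x,3L)$, then $J(t,\theta)/\sinh^{n-1}(t/L)$ is non-increasing in $t\in(0,3L)$.

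Since $\tau\le\sinh\tau\le4\tau$ on $[0,3]$, it follows that
\begin{equation}\label{bishop}
J(t,\theta)\le(4t/r)^{n-1}J(r,\theta),\qquad 0<r\le t<3L,
\end{equation}
and, by integration with the ratio $t/r$ fixed, that
\begin{equation}\label{doubling}
|B(x,t)|\le(4t/r)^n\,|B(x,r)|,\qquad 0<r\le t\le3L.
\end{equation}

\section{Duality via Bochner's formula}\label{sec3}

\begin{lem}\label{dual}
Let $a>0$, and suppose that
\begin{equation}\label{positive}
a\int_\M v^2\le\int_\M\big(|\nabla v|^2+\rho v^2\big),\qquad v\in\Lip_c(\M).
\end{equation}
Then $\lambda(\M)\ge a$.
\end{lem}

\begin{proof}
Let $f\in\mathcal H$ and $u\in C_c^\infty(\M)$. Taking $v=|\nabla u|$ in \eqref{positive} and using \eqref{bochner}, we get $a\|\nabla u\|_2^2\le\|\Delta u\|_2^2$. Hence
\[
\langle f,\Delta u\rangle=\langle\nabla f,\nabla u\rangle\le a^{-1/2}\|\nabla f\|_2\|\Delta u\|_2.
\]
If we can let $\Delta u\to f$ in $L^2$, we obtain $a\|f\|_2^2\le\|\nabla f\|_2^2$, as required.

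It remains to check that any $h\in L^2$ orthogonal to $\Delta C_c^\infty(\M)$ is orthogonal to $f$. Such an $h$ is smooth and harmonic by Weyl's lemma. Fix $o\in\M$ and let $\chi=\min\{1,(2-d(o,\cdot)/k)^+\}$, which lies in $\Lip_c(\M)$ by completeness. From $\int\nabla h\cdot\nabla(\chi^2h)=0$ we get
\[
\int_{B(o,k)}|\nabla h|^2\le\int_\M|\nabla(\chi h)|^2=\int_\M h^2|\nabla\chi|^2\le k^{-2}\|h\|_2^2.
\]
Letting $k\to\infty$ shows that $h$ is constant, and so $h=0$ if $|\M|=\infty$. In either case $\langle f,h\rangle=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}(i)]
The form domain of $\Delta+\rho$ contains $\Lip_c(\M)$, so \eqref{positive} holds with $a=s(\Delta+\rho)$. If $a>0$ we apply the lemma, and otherwise the inequality is trivial. When $\rho\ge0$ we also have $s(\Delta+\rho)\ge s(\Delta)$, which gives equality in infinite volume.
\end{proof}

\section{A lower bound for a Schr\"odinger operator}\label{sec4}

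\begin{lem}\label{local}
Let $(B_i)$ be a countable family of balls covering $\M$ with multiplicity at most $N$, and suppose that $B_i$ satisfies \eqref{poincare} with a constant $\kappa_i>0$. Then, for every continuous $V\ge0$ and every $v\in\Lip_c(\M)$,
\[
\int_\M\big(|\nabla v|^2+Vv^2\big)\ge\frac1N\Big(\inf_i\fint_{B_i}\frac{\kappa_iV}{\kappa_i+V}\Big)\int_\M v^2.
\]
\end{lem}

\begin{proof}
Fix $i$, write $\kappa=\kappa_i$ and take averages over $B_i$. Put $E=\fint(\kappa+V)v^2$. By Cauchy--Schwarz, $(\fint v)^2\le E\fint(\kappa+V)^{-1}$. Therefore, by \eqref{poincare},
\[
\fint\big(|\nabla v|^2+Vv^2\big)\ge E-\kappa\Big(\fint v\Big)^2
\ge E\fint\frac{V}{\kappa+V}\ge\Big(\fint\frac{\kappa V}{\kappa+V}\Big)\fint v^2.
\]
Multiply by $|B_i|$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}(ii)]
By \eqref{form}, the right side of \eqref{positive} is at least $(1-\alpha)\int(|\nabla v|^2+\rho^+v^2)$. For any covering as above, Lemmas \ref{local} and \ref{dual} thus give
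\begin{equation}\label{general}
\lambda(\M)\ge\frac{1-\alpha}{N}\,\inf_i\fint_{B_i}\frac{\kappa_i\rho^+}{\kappa_i+\rho^+}.
\end{equation}
Take the covering in $(A1)$, and use $\rho^+/(\kappa_R+\rho^+)\ge\min(\rho^+,w)/(\kappa_R+w)$.
\end{proof}

Since $\kappa_i$ may depend on the ball, \eqref{general} also contains \cite[Theorem 4.4]{BO}.

\section{Bonnet--Myers type theorems}\label{sec5}

The first two proofs are independent of Sections \ref{sec3} and \ref{sec4}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $V=\min(\rho^+,w)$. The hypothesis forces $\delta\le w$, so $1/L\le\sqrt w$. Suppose that $\M\ne B(q,2L)$, and choose $p$ with $d(p,q)=2L$. The comparisons \eqref{bishop} and \eqref{doubling} apply at every centre $x$ with $d(x,q)\le2L$, because $B(x,3L)\subset B(q,5L)$.

\smallskip
\emph{Step 1: one geodesic.} Let $\gamma:[0,\ell]\to\M$ be a minimizing unit speed geodesic from $p$, with $\ell\le3L$. Put $\varphi(t)=\min\{1,\sqrt w\,t,\sqrt w\,(\ell-t)\}$. Along $\gamma$ we have both $V\le\rho+L^{-2}$ and $V\le w$, hence
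\[
V\le\rho\varphi^2+L^{-2}+w(1-\varphi^2).
\]
The set $\{\varphi<1\}$ has length at most $2/\sqrt w$, and $\int(\varphi')^2\le2\sqrt w$. So \eqref{index} gives
\begin{equation}\label{line}
\int_0^\ell V(\gamma(t))\,dt\le2(n-1)\sqrt w+\frac3L+2\sqrt w\le(2n+3)\sqrt w.
\end{equation}

\smallskip
\emph{Step 2: all geodesics from $p$.} Use polar coordinates about $p$. For $L<t<3L$, averaging \eqref{bishop} over $r\in[L/2,L]$ gives
\[
J(t,\theta)\le\frac{24^n}{L}\int_0^LJ(r,\theta)\,dr.
\]
The ball $B(q,L)$ lies in the region $L<t<3L$. Applying \eqref{line} in each direction, with $\ell=\ell(\theta)=\min\{c(\theta),3L\}$, we obtain
\begin{align*}
\int_{B(q,L)}V
&\le\frac{24^n}{L}\int_{S_p}\Big(\int_0^{\ell(\theta)}V(\exp_pt\theta)\,dt\Big)\Big(\int_0^LJ(r,\theta)\,dr\Big)\,d\theta\\
&\le24^n(2n+3)\frac{\sqrt w}{L}\,|B(p,L)|.
\end{align*}
Moreover, $|B(p,L)|\le|B(q,3L)|\le24^n|B(q,L/2)|$ by \eqref{doubling}.

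\smallskip
\emph{Step 3: the mean condition.} Take a maximal family of points $x_i\in B(q,L/2)$ with mutual distances at least $2R$. The balls $B(x_i,2R)$ cover $B(q,L/2)$. The balls $B(x_i,R)$ are disjoint, and they lie in $B(q,L)$ since $R\le L/2$. By \eqref{doubling},
\[
\delta\,|B(q,L/2)|\le8^n\sum_i\delta\,|B(x_i,R)|\le8^n\int_{B(q,L)}V.
\]
Together with Step 2 this yields $L\le8^n\,24^{2n}(2n+3)\sqrt w/\delta<C_n\sqrt w/\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\delta=\delta(R,w)>0$, and fix $L$ as in Theorem \ref{thmC}. We have $\rho\ge-L^{-2}$ outside a compact set $K$. If $\M$ is not compact, it is unbounded, so some ball $B(q,5L)$ misses $K$. Theorem \ref{thmC} then gives $\M=B(q,2L)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop1}(ii), $\lambda(\M)>0$. For $\varepsilon>0$ let $f=e^{-\varepsilon d(o,\cdot)}$. Then $|\nabla f|\le\varepsilon f$ a.e., and the growth assumption gives
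\[
\int_\M f^2\le\sum_{k\ge0}e^{-2\varepsilon k}\,|B(o,k+1)|<\infty.
\]
If $|\M|=\infty$, then $f\in\mathcal H$, so $\lambda(\M)\le\varepsilon^2$ for every $\varepsilon>0$, a contradiction. Hence $|\M|<\infty$. Finally, \eqref{quad} implies that $\rho^-$ tends to $0$ at infinity, and then $\M$ is compact by Theorem \ref{thmB}.
\end{proof}

\begin{rmk}
The problem of bounding the diameter in terms of the mean condition is raised in \cite{BO}. Theorem \ref{thmC} gives such a bound when $\rho^-$ is small. Namely, assume \eqref{mean} and put $L=\max\{2R,C_n\sqrt w/\delta(R,w)\}$. If $\rho\ge-L^{-2}$ on $\M$, then the theorem applies at every $q$, so
\[
\diam\M\le2L.
\]
For $\rho\ge k>0$, taking $w=k$ and $R$ small recovers Myers' bound up to a dimensional factor. We have not tried to optimize $C_n$, and we claim no diameter bound under the hypotheses of Theorem \ref{thmA} alone.
\end{rmk}

\section{The weighted case}\label{sec6}

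Let $d\mu=e^{-\psi}dx$ with $\psi$ smooth, and let $\Delta_\mu=\Delta+\nabla\psi\cdot\nabla$. The following statement covers the weighted versions of Proposition \ref{prop1} and Theorem \ref{thmA} given in \cite[Section 6]{BO}.

\begin{thm}
Replace $\Delta$ by $\Delta_\mu$, take all volumes and integrals with respect to $\mu$, and let $\rho$ be the lowest eigenvalue of $\Ric+\Hess\psi$. Then Proposition \ref{prop1}, the bound \eqref{general} and the finite volume assertion of Theorem \ref{thmA} remain true.
\end{thm}

\begin{proof}
Of the tools in Section \ref{sec2}, the proofs of these statements use only the first two. Formula \eqref{bochner} holds for $\Delta_\mu$ and $\mu$ with $\Ric+\Hess\psi$ in place of $\Ric$ (see \cite{BGL}). Weyl's lemma holds because $\Delta_\mu$ is elliptic with smooth coefficients. The proofs therefore apply word for word.
\end{proof}

\end{document}
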